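\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 1}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[An explicit Lyapunov function for the three-mode cascade]{An explicit Lyapunov function for the three-mode energy cascade model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hani, Li, Nahmod and Staffilani showed that a forced and damped three-mode reduction of the nonlinear Schr\"odinger equation has a unique non-equilibrium steady state, which attracts at a polynomial rate, when one heat bath is sufficiently hot. Their Lyapunov function is assembled from solutions of Feynman--Kac boundary value problems. We give a short proof of their theorem in which the Lyapunov function is given by formulas and checked by differentiation. The proof covers every damping strength and yields exponential convergence.
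\end{abstract}
\maketitle

\section{Introduction}

Wave turbulence theory predicts that a nonlinear wave system, driven at one scale and damped at another, settles into a statistical state that carries energy between scales. Such a non-equilibrium steady state (NESS) is hard to construct even for finitely many modes. The interior modes feel neither forcing nor damping, and the direction in which they exchange energy depends on their phases. One must therefore rule out both that an interior mode hoards energy and that it empties and disconnects the chain.

Hani, Li, Nahmod and Staffilani \cite{HLNS} did this for a chain of three modes. They correct natural Lyapunov functions by pre-factors that solve Feynman--Kac equations. Producing these pre-factors takes a multiplicative ergodic theorem, spectral perturbation theory, the theory of principal eigenvalues, and estimates on the stationary laws of two reduced systems. Chu, Jiang and Li \cite{CJL} have since developed the method into a general framework, with a three-mode cascade model among their examples. In this paper we show that, for the model of \cite{HLNS}, suitable corrections can simply be written down.

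\subsection{The reduced system}
The model comes from the toy model of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} for resonant interactions in the cubic Schr\"odinger equation. Its state consists of three mode energies and two relative phases,
\[
\x=(I_1,I_2,I_3,\theta_1,\theta_3)\in\Omega:=(0,\infty)^3\times\T^2,\qquad \T=\mathbb{R}/2\pi\mathbb{Z}.
\]
Throughout we write
\[
b(\theta)=1+2\cos\theta,\qquad h=I_1\sin\theta_1+I_3\sin\theta_3,\qquad S=I_1+I_3 .
\]
For $j\in\{1,3\}$ and $j'=4-j$, the equations of \cite{HLNS} read
\begin{equation}\label{system}
\begin{aligned}
\dd I_j&=\big[2I_jI_2(\sin\theta_j-\gamma)+\gamma(T_j-I_j^3)\big]\dd t+\sqrt{\gamma T_jI_j/2}\;\dd B_j,\\
\dd I_2&=-2I_2h\,\dd t,\\
\dd\theta_j&=\big[(I_2-I_j)b(\theta_j)-2I_{j'}\cos\theta_{j'}\big]\dd t+\sqrt{\gamma}\,g(I_2,\theta_j)\,\dd\tilde B_j .
\end{aligned}
\end{equation}
The four Wiener processes are independent, $\gamma$ is the damping strength, and $T_1,T_3$ are the temperatures of the baths. We allow any weight $g$ with the following property.

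\medskip\noindent
{\bf Assumption (G).} The function $g$ is smooth and positive on $[0,\infty)\times\T$, and $|g(I,\theta)^2-1-I|\le C\min\{I,1\}$ for some constant $C$.
\medskip

One example is $g=\sqrt{1+I}$. Another is the weight chosen in \cite{HLNS}, namely $g=1$ for $I\le1$ and $g=\sqrt I$ for $I\ge2$, with a smooth positive interpolation in between.

\subsection{Statement of the result}
Let $\LL$ be the generator of \eqref{system}, let $P^t$ be its transition kernel, and put
\[
N(\x)=1+\sum_{i=1}^3\big(I_i+|\log I_i|\big).
\]

\begin{mainthm}
Let $\gamma>0$ and $T_1>0$. There is $T_*=T_*(\gamma,T_1)$ such that the following holds for every $T_3\ge T_*$ and every $g$ satisfying {\bf (G)}, with positive constants $c,C,\lambda$ independent of $\x,\y$ and $t$.
\begin{itemize}
\item[(i)] There is a smooth function $\VV\ge1$ on $\Omega$ with
\[
ce^{cN}\le\VV\le e^{CN},\qquad \LL\VV\le-\lambda\VV+C .
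\]
\item[(ii)] Solutions of \eqref{system} stay in $\Omega$ for all time. There is a unique invariant probability measure $\pi$ on $\Omega$. It satisfies $\int\VV\,\dd\pi<\infty$ and
\[
\|P^t(\x,\cdot)-\pi\|_{TV}\le C\,\VV(\x)\,e^{-ct}\qquad(\x\in\Omega,\ t\ge0).
\]
\item[(iii)] For each $\beta_0>1$ there is $C_{\beta_0}$ such that, for all $\x,\y\in\Omega$ and $t\ge0$,
\begin{align*}
\|P^t(\x,\cdot)-\pi\|_{TV}&\le C_{\beta_0}N(\x)^{\beta_0}(1+t)^{-\beta_0},\\
\|P^t(\x,\cdot)-P^t(\y,\cdot)\|_{TV}&\le C_{\beta_0}\big(N(\x)^{\beta_0}+N(\y)^{\beta_0}\big)(1+t)^{-\beta_0}.
\end{align*}
\end{itemize}
\end{mainthm}

\subsection{Remarks on the result}
\begin{itemize}
\item Since $N^{\beta_0}$ is bounded by a multiple of $\VV$, the theorem contains Theorem 1 of \cite{HLNS}. Part (iii) shows that nothing is lost through the exponential growth of $\VV$: the polynomial rates hold with a weight of polynomial growth. The exponential rate in (ii) was predicted in \cite[Section 1.4]{HLNS}. We place no restriction on $\gamma$, whereas the high-energy pre-factor in \cite[Section 4.2]{HLNS} is constructed for small $\gamma$.

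\item We take from \cite{HLNS} the division into a high-energy and a low-energy problem, the observation that the phases stabilize both, and the outline of the small set argument. No result of that paper is used. What is new is the pair of functions \eqref{F} and \eqref{G} and their verification.

\item Several general ideas are also borrowed. Adding small averaging corrections to the energy is familiar from oscillator and rotor chains \cite{HMslow,CEP}. Studying $-\log I_2$ and then passing to a small power is standard in stochastic persistence \cite{Benaim,HN}. The sign in \eqref{Apsi} is a pointwise, one-dimensional form of the Fisher information identity of \cite{BBPS}. The function $u$ in Section \ref{low} expresses, in action-angle variables, the unstable coordinate used in \cite{CKSTT}.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{prelim} states the classical theorems we use, and Section \ref{strategy} describes the construction. Sections \ref{high} and \ref{low} treat large and small $I_2$, respectively. Section \ref{main} proves Theorem 1.

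\section{Probability preliminaries}\label{prelim}

\noindent{\bf A. Stochastic stability.} We use Harris' theorem in the form given in \cite[Theorems 1.2 and 3.2]{HM}.

\begin{thm}\label{harris}
Let $P$ be a Markov kernel and let $\VV\ge1$ be a finite measurable function with $P\VV\le r\VV+K$ for some $r\in(0,1)$ and $K<\infty$. Suppose that for each $R$ there are $\alpha>0$ and a probability measure $\nu$ such that $P(x,\cdot)\ge\alpha\nu$ whenever $\VV(x)\le R$. Then $P$ has a unique invariant probability measure $\pi$. Moreover $\int\VV\,\dd\pi<\infty$, and $\|P^n(x,\cdot)-\pi\|_{TV}\le C\VV(x)e^{-cn}$ for some $c,C>0$.
\end{thm}

\noindent{\bf B. Hypoellipticity and support.} Consider a non-explosive Stratonovich equation $\dd\x=X_0(\x)\dd t+\sum_{k=1}^nX_k(\x)\circ\dd B_k$ on $\Omega$, with smooth vector fields.

\begin{thm}\label{classical}
\begin{itemize}
\item[(a)] If the fields $X_k$ and $[X_k,X_0]$, $1\le k\le n$, span the tangent space at every point, then $P^t(\x,\cdot)$ has a density $p(t,\x,\y)$ that is smooth on $(0,\infty)\times\Omega\times\Omega$.
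\item[(b)] If $\dot q=X_0(q)+\sum_kv_k(t)X_k(q)$ has a solution in $\Omega$ with $q(0)=\x$ and $q(1)=\y$ for some smooth controls $v_k$, then $P^1(\x,O)>0$ for every neighborhood $O$ of $\y$.
\end{itemize}
\end{thm}

Part (a) is a case of H\"ormander's theorem \cite{Hormander}, in the form proved by Ichihara and Kunita \cite{IK}. Part (b) is the support theorem of Stroock and Varadhan \cite{SV}, applied after cutting off the coefficients outside a compact neighborhood of the path $q$.

\medskip
\noindent{\bf C. Exponentials.} For smooth $f$ on $\Omega$, the chain rule gives
\begin{equation}\label{exp}
\LL e^{\varepsilon f}=\varepsilon e^{\varepsilon f}\Big(\LL f+\frac\varepsilon2\Gamma(f)\Big),
\end{equation}
where
\[
\Gamma(f)=\sum_{j=1,3}\Big[\frac{\gamma T_jI_j}{2}(\partial_{I_j}f)^2+\gamma g(I_2,\theta_j)^2(\partial_{\theta_j}f)^2\Big].
\]
Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on the parameters of the model, but never on the point of $\Omega$.

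\section{Proof strategy}\label{strategy}

This section is only a guide. We take $\VV=1+e^{\varepsilon F}+e^{\varepsilon G}$ with $\varepsilon$ small, where $F$ is a corrected total energy and $G$ is a corrected $-\log I_2$. By \eqref{exp}, what we need from each function is a negative drift, in its own regime, that dominates $\Gamma$.

\medskip
{\it High energy.} When $I_2$ is large, the total energy receives power $\gamma T_j$ from bath $j$ and loses about $2\gamma J$ to it, where $J\approx I_2I_j$. The pair $(J,\theta_j)$ is fast and nearly autonomous, and its generator preserves the span of $J$, $J\cos\theta$, $J\sin\theta$ and the functions of $\theta$ alone. We can therefore look for a correction that is linear in $J$. It turns out to involve $k=b+5\gamma\sin\theta$, and the required sign comes from the fact that $k$ has positive mean under the fast phase dynamics.

\medskip
{\it Low energy.} When $I_2$ is small and $T_3$ is large, the dominant motion is $\dot\theta_3=-I_3b(\theta_3)$, $\dot I_2=-2I_2I_3\sin\theta_3$. Along this motion the quantity $I_2\,(1-\cos(\theta_3-2\pi/3))$ grows at the exact rate $\sqrt3I_3$. It vanishes at the unstable phase $2\pi/3$, from which only the noise can free the system. We therefore use the logarithm of $1-\cos(\theta_3-2\pi/3)+\delta$, with $\delta$ matched to the noise. A further term accounts for the fluctuations of $I_3$.

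\section{Dissipation of high energy}\label{high}

In this section $\gamma,T_1,T_3>0$ are arbitrary. The fast dynamics is described by the following operators, in the variables $(J,\theta)\in[0,\infty)\times\T$:
\[
A=b(\theta)\partial_\theta+\frac\gamma2\partial_\theta^2,\qquad
Q_T=\big[2J(\sin\theta-\gamma)+\gamma T\big]\partial_J+\frac{\gamma T}4J\partial_J^2+A .
\]

\begin{lem}\label{fast}
For each $T>0$ there are $c>0$ and a smooth function $\Phi_T$ on $[0,\infty)\times\T$, independent of $J$ for large $J$, such that
\[
Q_T\Phi_T+2\gamma J-\gamma T\ge c(1+J).
\]
\end{lem}

The function is given by \eqref{Phi} below. We first deduce the estimate for the full system.

\subsection{The full generator}
Put $H=I_1+I_2+I_3$, $Y=1+I_2$ and $J_j=YI_j$, and define
\begin{equation}\label{F}
F=H-\frac{\Phi_{T_1}(J_1,\theta_1)+\Phi_{T_3}(J_3,\theta_3)}{Y}.
\end{equation}
Note that $F-H$ is bounded.

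\begin{thm}\label{thmhigh}
For every sufficiently small $\varepsilon>0$, the function $V=e^{\varepsilon F}$ satisfies $\LL V\le-cV+C$ on $\Omega$.
\end{thm}

\begin{proof}
Adding the three energy equations and using $I_2I_j=J_j-I_j$, we get
\[
\LL H=\sum_{j=1,3}(\gamma T_j-2\gamma J_j)+2\gamma S-\gamma(I_1^3+I_3^3).
\]
Write $\Phi=\Phi_{T_j}$, and evaluate it and its derivatives at $(J_j,\theta_j)$. The chain rule gives
\begin{align*}
Q_{T_j}\Phi-\LL\Big(\frac\Phi Y\Big)=\frac1Y\Big\{&\big[2(\sin\theta_j-\gamma)+\gamma I_j^2\big]J_j\partial_J\Phi
+\frac{2hI_2}{Y}\,(J_j\partial_J\Phi-\Phi)\\
&+\big[(1+I_j)b(\theta_j)+2I_{j'}\cos\theta_{j'}\big]\partial_\theta\Phi
+\frac\gamma2(Y-g^2)\,\partial_\theta^2\Phi\Big\}.
\end{align*}
The functions $\Phi$, $J\partial_J\Phi$, $\partial_\theta\Phi$ and $\partial^2_\theta\Phi$ are bounded, and so is $Y-g^2$ by {\bf (G)}. Hence the right side is $O((1+S^2)/Y)$. Lemma \ref{fast} and the inequality $I_1^3+I_3^3\ge S^3/4$ now give, for some $c_1>0$,
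\begin{equation}\label{LF}
\LL F\le-c_1(2+YS)-\frac\gamma4S^3+\Big[2\gamma S+\frac{C(1+S^2)}Y\Big].
\end{equation}
The bracket is at most $\gamma S^3/8$ once $S$ exceeds some $S_0$. For $S\le S_0$, it is at most $c_1(1+YS)$ once $Y$ exceeds some $Y_0$. Thus
\[
\LL F\le-c_1-\frac\gamma8S^3\qquad\text{when }H\ge S_0+Y_0 .
\]
Since $\partial_{I_j}F=1-\partial_J\Phi$ is bounded, $\partial_{\theta_j}F=O(1/Y)$ and $g^2\le CY$, we also have $\Gamma(F)\le C(1+S)$. For small $\varepsilon$, \eqref{exp} therefore gives $\LL V\le-cV$ on $\{H\ge S_0+Y_0\}$. On the complement, $V$, $\Gamma(F)$ and the right side of \eqref{LF} are bounded.
\end{proof}

\subsection{The reduced system: proof of Lemma \ref{fast}}

{\it Step 1: an identity.} Let
\[
k(\theta)=b(\theta)+5\gamma\sin\theta,\qquad a=\frac4{25\gamma^2},\qquad f(J,\theta)=J\,(1+ak(\theta)).
\]
Since $b'=-2\sin\theta$, we have
\[
(A+2\sin\theta)\,b=-\gamma\cos\theta,\qquad (A+2\sin\theta)\sin\theta=2+\cos\theta-\frac\gamma2\sin\theta .
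\]
It follows that $(A+2\sin\theta-2\gamma)k=8\gamma-\frac{25}2\gamma^2\sin\theta$. By the choice of $a$, the terms $J\sin\theta$ cancel in $Q_Tf$, leaving
\begin{equation}\label{Qf}
Q_Tf+2\gamma J-\gamma T=a\gamma\,(8J+Tk).
\end{equation}

{\it Step 2: averaging $k$.} Let $\rho$ be the multiple of
\[
\theta\mapsto\int_0^\infty\exp\Big(-\frac2\gamma\int_{\theta-r}^\theta b(v)\,\dd v\Big)\dd r
\]
that has mean $1$ on $\T$. The integral converges because $b$ has mean $1$. The function $\rho$ is smooth, positive and periodic, and it satisfies $\frac\gamma2\rho'+b\rho=m$ for a constant $m>0$. Differentiating this equation gives $A\rho=2\rho\sin\theta$, so
\[
A\log\rho=2\sin\theta-\frac\gamma2\Big(\frac{\rho'}\rho\Big)^2 .
\]
Define the periodic function
\[
\psi(\theta)=\int_0^\theta(\rho(v)-1)\,\dd v-\frac{5\gamma}2\log\rho(\theta).
\]
The operator $A$ maps the integral to $m-b$. Hence
\begin{equation}\label{Apsi}
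k+A\psi=m+\frac{5\gamma^2}4\Big(\frac{\rho'}\rho\Big)^2\ge m>0 .
\end{equation}

{\it Step 3: a slow cutoff.} Fix a smooth $\omega:\mathbb{R}\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $0<\eta<1$, put $\chi(J)=\omega(\eta\log J)$, with $\chi(0)=1$, and
\begin{equation}\label{Phi}
\Phi_T=\chi(J)f(J,\theta)+a\gamma T\psi(\theta).
\end{equation}
We have $|J\chi'|+|J^2\chi''|\le C\eta$, and both derivatives vanish for $J\le1$. Consequently $|Q_T(\chi f)-\chi Q_Tf|\le C\eta J$, with $C$ independent of $\eta$. By \eqref{Qf} and \eqref{Apsi},
\[
Q_T\Phi_T+2\gamma J-\gamma T\ge\chi\,a\gamma(8J+Tm)+(1-\chi)\big(2\gamma J-\gamma T+a\gamma TA\psi\big)-C\eta J .
\]
Where $\chi<1$ we have $J\ge e^{1/\eta}$. For small $\eta$, the factor multiplying $1-\chi$ is therefore at least $\gamma(1+J)$ there. The first two terms then add up to at least $c_2(1+J)$, where $c_2=\min\{8a\gamma,a\gamma Tm,\gamma\}$. It remains to take $\eta$ so small that also $C\eta\le c_2/2$. \qed

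\section{Recovery of low energy}\label{low}

Put
\[
\tau=T_3^{1/3},\qquad \zeta=\frac{I_3}\tau,\qquad \delta=\frac\gamma{6\tau},\qquad u(\theta)=1-\cos\Big(\theta-\frac{2\pi}3\Big),
\]
and define
\begin{equation}\label{G}
G=-\log I_2+U,\qquad U=-2\log\big(u(\theta_3)+\delta\big)+\frac{\zeta-\log\zeta}{\gamma\tau}+I_1-\log I_1 .
\end{equation}
Let $\LL^b$ be the generator of the equations for $(I_1,I_3,\theta_1,\theta_3)$ in \eqref{system} with $I_2=0$, in which case $g=1$. This is the ``broken system'' of \cite{HLNS}. Finally, let
\[
D=1+S^3+I_1^{-1}+I_3^{-1}.
\]

\begin{lem}\label{broken}
There is $T_*=T_*(\gamma,T_1)$ such that, for each $T_3\ge T_*$, we have $2h+\LL^bU\le-cD$ for some $c>0$.
\end{lem}

\subsection{The full generator}

\begin{thm}\label{thmlow}
Let $T_3\ge T_*$. For every sufficiently small $\varepsilon>0$, the function $W=e^{\varepsilon G}$ satisfies $\LL W\le-cW+Ce^{C\sqrt{I_2}}$ on $\Omega$.
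\end{thm}

\begin{proof}
We have $\LL G=2h+\LL U$ and
\[
(\LL-\LL^b)U=2I_2\sum_{j=1,3}(\sin\theta_j-\gamma)I_j\partial_{I_j}U+I_2b(\theta_3)\partial_{\theta_3}U+\frac\gamma2(g^2-1)\partial_{\theta_3}^2U .
\]
Here $|I_j\partial_{I_j}U|\le C(1+I_j)$, the angular derivatives of $U$ are bounded, and $|g^2-1|\le CI_2$ by {\bf (G)}. Together with Lemma \ref{broken}, this gives
\[
\LL G\le-cD+CI_2(1+S),\qquad \Gamma(G)\le C(D+I_2).
\]
Since $(1+S)^3\le4D$, Young's inequality bounds $I_2(1+S)$ by an arbitrarily small multiple of $D$ plus a multiple of $I_2^{3/2}$. For small $\varepsilon$, \eqref{exp} thus yields
\[
\LL W\le\big(CI_2^{3/2}-2cD\big)W .
\]
Where $CI_2^{3/2}\le cD$, we get $\LL W\le-cW$, because $D\ge1$. Elsewhere $D\le CI_2^{3/2}$. There $I_2$ is bounded away from $0$, and $S$, $-\log I_1$ and $-\log I_3$ are all at most $C\sqrt{I_2}$. Hence $G\le C\sqrt{I_2}$, and $\LL W+cW\le CI_2^{3/2}W\le Ce^{C\sqrt{I_2}}$.
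\end{proof}

\subsection{The reduced system: proof of Lemma \ref{broken}}

{\it Step 1: the generator.} The function $u$ satisfies
\[
bu'=-(\sqrt3+2\sin\theta)\,u,\qquad (u')^2=u(2-u),\qquad u''=1-u .
\]
To check the first identity, put $\vartheta=\theta-2\pi/3$ and use $b=1-\cos\vartheta-\sqrt3\sin\vartheta$ and $2\sin\theta=\sqrt3\cos\vartheta-\sin\vartheta$. With $\ell=\log(u+\delta)$ and $s=u/(u+\delta)\in[0,1)$, we obtain
\[
b\ell'=-(\sqrt3+2\sin\theta)\,s,\qquad |\ell'|\le\frac1{\sqrt{2\delta}},\qquad \ell''=\frac{(1-s)(1-2s)}\delta-s(1-s).
\]
From now on these functions are evaluated at $\theta_3$. The three parts of $U$ give
\begin{align*}
\LL^b(-2\ell)&=2\big(I_3b+2I_1\cos\theta_1\big)\ell'-\gamma\ell'',\\
\LL^b\Big(\frac{\zeta-\log\zeta}{\gamma\tau}\Big)&=\tau\Big(1+\zeta^2-\zeta^3-\frac3{4\zeta}\Big),\\
\LL^b(I_1-\log I_1)&=\gamma\Big(T_1+I_1^2-I_1^3-\frac{3T_1}{4I_1}\Big).
\end{align*}
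Add $2h$, and note that
\[
2I_3\sin\theta_3+2I_3b\ell'=\tau\zeta\big[2(1-2s)\sin\theta_3-2\sqrt3\,s\big],\qquad \frac\gamma\delta=6\tau .
\]
The result is
\begin{equation}\label{LbU}
\begin{aligned}
2h+\LL^bU\le{}&\tau\Big(E(\zeta,s)+1+\zeta^2-\zeta^3-\frac3{4\zeta}\Big)\\
&+\frac\gamma4+\Big(2+4\sqrt{\frac{3\tau}\gamma}\Big)I_1+\gamma\Big(T_1+I_1^2-I_1^3-\frac{3T_1}{4I_1}\Big),
\end{aligned}
\end{equation}
where
\[
E(\zeta,s)=\zeta\big(2|1-2s|-2\sqrt3\,s\big)-6(1-s)(1-2s).
\]

{\it Step 2: the coefficient of $\tau$ is negative.} We first show that
\begin{equation}\label{E}
E(\zeta,s)\le M(\zeta):=\max\Big\{\frac34-\frac{4\zeta}3,\ 2\zeta-3\Big\}.
\end{equation}
If $s\ge1/2$, the coefficient of $\zeta$ in $E$ is at most $2-2\sqrt3<-4/3$, and $6(1-s)(2s-1)\le3/4$. If $s\le1/2$, then $6(1-s)\ge3$, so
\[
E\le(1-2s)(2\zeta-3)+2s\,(-\sqrt3\,\zeta).
\]
This is a convex combination of two numbers that are at most $M(\zeta)$, which proves \eqref{E}.

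Next, the function $R(\zeta)=M(\zeta)+1+\zeta^2-\zeta^3-3/(4\zeta)$ is negative on $(0,\infty)$. The first entry of the maximum gives
\[
\frac74-\Big(\frac{4\zeta}3+\frac3{4\zeta}\Big)+(\zeta^2-\zeta^3)\le\frac74-2+\frac4{27}<0 .
\]
The second gives $(\zeta-1)(2-\zeta^2)-3/(4\zeta)$. Here the product is positive only for $1<\zeta<\sqrt2$, and on that interval it is less than $1/2$, while $3/(4\zeta)>1/2$.

The continuous negative function $R(\zeta)/(\zeta^3+\zeta^{-1})$ tends to $-3/4$ at $0$ and to $-1$ at $\infty$. Hence $R(\zeta)\le-c_0(\zeta^3+\zeta^{-1})$ for an absolute constant $c_0>0$.

\medskip
{\it Step 3: the remaining terms are of lower order.} For $\tau\ge1$, Young's inequality bounds the second line of \eqref{LbU} by
\[
C_0\tau^{3/4}-\frac\gamma2I_1^3-\frac{3\gamma T_1}{4I_1},
\]
where $C_0$ depends only on $\gamma$ and $T_1$. Since $\zeta^3+\zeta^{-1}\ge1$, whenever $\tau\ge\max\{1,(2C_0/c_0)^4\}$ we have
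\[
2h+\LL^bU\le-\frac{c_0\tau}2\big(\zeta^3+\zeta^{-1}\big)-\frac\gamma2I_1^3-\frac{3\gamma T_1}{4I_1}\le-cD .
\]
The lemma follows with $T_*=\max\{1,(2C_0/c_0)^{12}\}$. \qed

\section{Proof of the main theorem}\label{main}

\subsection{Compact sets are small}

\begin{lem}\label{small}
Suppose that solutions of \eqref{system} stay in $\Omega$ for all time. For each compact $K\subset\Omega$ there are $\alpha>0$ and a probability measure $\nu$ such that $P^2(\x,\cdot)\ge\alpha\nu$ for all $\x\in K$.
\end{lem}

\begin{proof}
The four noise fields are positive multiples of $\partial_{I_1},\partial_{I_3},\partial_{\theta_1},\partial_{\theta_3}$, and the $I_2$-component of the Stratonovich drift $X_0$ is $-2I_2h$. The brackets of $X_0$ with the noise fields of $I_1$ and $\theta_1$ therefore have $I_2$-components that are nonzero multiples of $\sin\theta_1$ and $\cos\theta_1$. These never vanish together, so Theorem \ref{classical}(a) provides a smooth density $p$.

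Given $\x,\y\in\Omega$, join their $(I_1,I_3,\theta_1,\theta_3)$-components by a smooth path on $[0,1]$ with $I_1,I_3>0$, $\theta_1(1/3)=\pi/2$ and $\theta_1(2/3)=-\pi/2$. Adding to $I_1$ a nonnegative bump supported near $t=1/3$ increases $\int_0^1h\,\dd t$ by any amount we choose. A bump near $t=2/3$ decreases it by any amount we choose. We can thus arrange that $I_2(t)=I_2(0)\exp(-2\int_0^th)$ also has the prescribed endpoints. The other four equations determine smooth controls, because their noise coefficients are positive. By Theorem \ref{classical}(b), $P^1(\x,O)>0$ for every $\x$ and every nonempty open set $O$.

Choose nonempty relatively compact open sets $O,O'$ and $p_0>0$ such that $p(1,\cdot,\cdot)\ge p_0$ on $O\times O'$. The function $\x\mapsto P^1(\x,O)$ is positive, and it is lower semicontinuous by Fatou's lemma. It is therefore at least some $p_1>0$ on $K$. For $\x\in K$, the measure $P^2(\x,\cdot)$ then dominates $p_0p_1$ times Lebesgue measure on $O'$.
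\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem 1]
(i) Fix $\varepsilon>0$ small enough for Theorems \ref{thmhigh} and \ref{thmlow}, and put $\VV=1+V+W$. Since $V\ge ce^{\varepsilon I_2}$, the term $Ce^{C\sqrt{I_2}}$ in Theorem \ref{thmlow} is at most an arbitrarily small multiple of $V$ plus a constant. Adding the two estimates gives $\LL\VV\le-\lambda\VV+C$.

Clearly $F,G\le CN$. Also,
\[
F+G=S+(I_1-\log I_1)+(I_2-\log I_2)+\frac{\zeta-\log\zeta}{\gamma\tau}+O(1)\ge cN-C,
\]
because $r-\log r\ge c(r+|\log r|)$ for $r>0$. As $\VV\ge e^{\varepsilon(F+G)/2}$, we get $ce^{cN}\le\VV\le e^{CN}$. In particular, the sublevel sets of $\VV$ are compact in $\Omega$.

(ii) Apply It\^o's formula to $e^{\lambda t}\VV(\x_t)$, stopped when $\VV$ first reaches a level $L>\VV(\x)$. The probability of reaching that level by time $t$ is at most $e^{\lambda t}(\VV(\x)+C/\lambda)/L$, so solutions stay in $\Omega$. Letting $L\to\infty$ and using Fatou's lemma, we obtain
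\[
P^t\VV\le e^{-\lambda t}\VV+C/\lambda .
\]
By Lemma \ref{small}, Theorem \ref{harris} applies to $P=P^2$. Let $\pi$ be the resulting invariant measure. For each $t$, the measure $\pi P^t$ is also invariant under $P^2$, and so it equals $\pi$. Thus $\pi$ is the unique invariant probability measure of \eqref{system}. The exponential bound extends from even integers to all times because $\|P^t(\x,\cdot)-\pi\|_{TV}$ is nonincreasing in $t$.

(iii) By (i) and (ii), there are $c_3,C_3>0$ such that
\[
\|P^t(\x,\cdot)-\pi\|_{TV}\le\min\big\{2,\ e^{C_3N(\x)-c_3t}\big\}.
\]
If $c_3t\ge2C_3N(\x)$, the right side is at most $e^{-c_3t/2}\le C_{\beta_0}(1+t)^{-\beta_0}$. Otherwise $1+t\le CN(\x)$, and $2\le C_{\beta_0}N(\x)^{\beta_0}(1+t)^{-\beta_0}$. This proves the first estimate, and the second follows from the triangle inequality.
\end{proof}

\section{Discussion and future work}

The two halves of the proof use different hypotheses. Theorem \ref{thmhigh} holds for all $\gamma,T_1,T_3>0$, and it relies on $g^2$ growing like $I_2$, which makes the fast phase dynamics independent of $I_2$. The size of $T_3$ enters only in Step 3 of the proof of Lemma \ref{broken}. An analogue of that lemma for comparable temperatures, or of Theorem \ref{thmhigh} for $g\equiv1$, would extend Theorem 1 accordingly. We do not treat these cases here, nor chains with more than three modes.

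\end{document}
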